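\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{The KATRIN neutrino mass results: How much mass can the beta spectrum hide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that several large neutrino masses, one of them tachyonic, can imitate KATRIN's single mass spectrum to within $0.8\%$. Here the imitation problem is solved for arbitrary mass distributions. Exact imitations exist. There is precisely one for each downward shift of the fitted endpoint, and none contains a tachyon. For imperfect imitations we find the smallest possible departure and a distribution that attains it. For a small admixture $\eta$ of any number of extra states, the largest mass that can pass for zero, within a tolerance $\sigma$ on the phase space integral spectrum, obeys $m^6\simeq54\,\eta\,\sigma^2$. For KATRIN-like rates, a $2\%$ admixture can hide a mass of $0.40$ eV from 1000 days of data, however the measuring time is distributed.\\

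keywords: neutrino mass, sterile neutrinos, beta decay
\end{abstract}
\maketitle

\section{Introduction}

With 259 days of data, KATRIN finds $m^2=-0.14^{+0.13}_{-0.15}$ eV$^2$ and $m<0.45$ eV (90\% CL), and it expects a final sensitivity better than $0.3$ eV~\cite{Ak2025}. These numbers come from fitting one effective mass, with the amplitude, background and endpoint left free. Ehrlich~\cite{Eh2021} argued that a model with much larger masses yields an integral spectrum within $\pm0.8\%$ of a single mass spectrum. He also suggested that the 37 parameters of an earlier ring-by-ring fit~\cite{Ak2021} could conceal the difference.

This paper asks how good such an imitation can be when every mass distribution is allowed. The departure can be reduced to exactly zero, with no tachyon and no ring parameters (Theorem 1). If the endpoint shift or the mixing is restricted, there is a minimum departure, which we find exactly (Theorem 2). Tachyons do not lower it at leading order in the mixing (Theorem 3). All results are analytic, and no data are refitted.

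\section{Fitting the spectrum with many masses}

Each mass state adds its own branch to the beta spectrum~\cite{Sh1980}, and the fitted $m^2$ is known to be strongly correlated with the endpoint~\cite{Ot2008}. Ehrlich's $3+3$ model has $m_1=4.0$ eV, $m_2=21.4$ eV and $m_3^2\sim-0.2$ keV$^2$, with a weight $0.94\pm0.02$ on $m_1$~\cite{Eh2021,Eh2019}. He noted that its tachyon acts mainly as a shift of the endpoint~\cite{Eh2019}.

The interplay of the active mass with one sterile state has been studied numerically~\cite{Es2012}, most fully by KATRIN~\cite{Ak2022,Ac2025}. The collaboration found that the correlation between the two masses changes sign near $m_4^2=30$ eV$^2$~\cite{Ak2022}. Particular Kaluza--Klein towers have also been considered~\cite{Ro2014,An2025}. We know of no earlier optimization over all mass distributions. Our tools are classical: Abel inversion, and alternating-sign arguments of the Chebyshev type~\cite{Ka1966}.

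Let $E_0$ be the true endpoint for zero mass, $qU$ the retarding energy, and $\epsilon=E_0-qU$. Write $y_+=\max(y,0)$. The phase space integral spectrum for squared mass $M^2$ is
\begin{equation}
n_M(\epsilon)=(\epsilon^2-M^2)_+^{3/2}-(-M^2)_+^{3/2}
\end{equation}
for $\epsilon>0$, and zero otherwise. This includes tachyons, with the convention of Ref.~\cite{Eh2021}. The true and fitted spectra are
\begin{equation}
N(\epsilon)=\int n_M(\epsilon)\,d\mu,\qquad F(\epsilon)=n_a(\epsilon-\delta)+B .
\end{equation}
Here $\mu$ is any finite positive distribution of $M^2$ for which $N$ is finite, and the closely spaced active states count as one. The fitted mass is $a\ge0$, the fitted endpoint is $E_0-\delta$, and $B$ is the error in the fitted background. For a fit window of depth $W$, define the \emph{departure}, in eV$^3$, by
\begin{equation}
\sigma=\sup_{\epsilon\le W}|F(\epsilon)-N(\epsilon)| .
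\end{equation}
The window includes set points above both endpoints, where $F-N=B$.

Weights are measured in units of the fitted amplitude. For $W=\infty$, a finite $\sigma$ forces the total weight to be one, so the weights are the usual $|U_{ej}|^2$. For finite $W$ and no tachyons, the total weight is at least $[n_a(W-\delta)-2\sigma]/W^3\approx1-3\delta/W$. Every distribution constructed below has total weight exactly one.

The following lemma recovers masses from a spectrum. Put $x=\epsilon^2$.

\medskip\noindent\textbf{Lemma.} \emph{Let $S(x)$ be continuously differentiable and zero for $x\le x_0$, where $x_0>0$. Suppose that for $x>x_0$}
\begin{equation}
S''(x)=\tfrac34\,h(x)/\sqrt{x-x_0},
\label{hdef}
\end{equation}
\emph{with $h$ bounded and continuous on $[x_0,\infty)$. Among distributions on $M^2\ge0$, the only one that can produce $S$ has cumulative weight zero below $x_0$ and}
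\begin{equation}
C(s)=\frac2\pi\int_0^{\pi/2}h\big(x_0+(s-x_0)\sin^2\theta\big)\,d\theta
\label{cum}
\end{equation}
\emph{for $M^2\le s$, $s\ge x_0$. If $h$ is nonnegative and nondecreasing, this is a positive distribution that produces $S$. It has weight $h(x_0)$ at $x_0$ and total weight $h(\infty)$.}

\medskip\noindent\emph{Proof.} Integrating by parts, a cumulative weight $C$ produces
\[
N(x)=\tfrac32\int C(s)\,(x-s)_+^{1/2}\,ds .
\]
Equation (\ref{cum}) is the same as
\[
C(s)=\frac4{3\pi}\int_{x_0}^sS''(y)(s-y)^{-1/2}dy .
\]
Insert this and use $\int_y^x\sqrt{(x-s)/(s-y)}\,ds=\pi(x-y)/2$. The result is $N(x)=\int_{x_0}^xS''(y)(x-y)\,dy=S(x)$. The same integral gives
\[
\int_0^y\frac{N(x)\,dx}{\sqrt{y-x}}=\frac{3\pi}4\int_0^yC(s)(y-s)\,ds .
\]
Differentiating twice shows that $N$ on $x<W^2$ determines $C$ on $s<W^2$. The remaining claims can be read from Eq.~(\ref{cum}). $\square$

\section{Hiding a mass exactly}

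\noindent\textbf{Theorem 1.} \emph{Let $m_0=a+\delta$ and $W>\max(m_0,0)$. A distribution with $\sigma=0$ exists if and only if $\delta\ge0$. It is unique for $M^2<W^2$ and contains no tachyons. For $\delta=0$ it is the single mass $a$. For $\delta>0$ it has weight}
\begin{equation}
w=(a/m_0)^{3/2}
\label{threehalves}
\end{equation}
\emph{at mass $m_0$, with the remainder in a continuum above $m_0$. In particular, a massless neutrino is imitated exactly by}
\begin{equation}
d\mu=\frac{4\delta}{\pi}\,\frac{\sqrt{M^2-\delta^2}}{M^3}\,dM,\qquad M\ge\delta .
\label{quarter}
\end{equation}

\noindent\emph{Proof.} If $\sigma=0$ then $B=0$, and $m_0\ge0$ because $N(0)=0$. A tachyon with $M^2=-t^2$ satisfies
\[
\tfrac32t\epsilon^2\le n_M\le\tfrac32\epsilon^2\sqrt{\epsilon^2+t^2},
\]
while the other states have $n_M\le\epsilon^3$. So $N=O(\epsilon^2)$ as $\epsilon\to0^+$, and $N/\epsilon^2$ stays above a positive constant if any tachyon is present.

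If $m_0=0$ and $a>0$, then $F$ grows as $\epsilon^{3/2}$, which $N$ cannot match. In all other cases $F=O(\epsilon^3)$, so there are no tachyons, and uniqueness follows as in the Lemma. This also settles $\delta=0$.

Now let $m_0>0$ and apply the Lemma to $S=n_a(\epsilon-\delta)$, with $x_0=m_0^2$. Put $u=\epsilon-\delta$ and $P=u^3+2\delta u^2-a^2\delta$. Differentiating twice in $x$ gives
\begin{equation}
h=\frac{P}{\epsilon^3}\sqrt{\frac{u+a+2\delta}{u+a}} .
\label{h}
\end{equation}
This equals $(a/m_0)^{3/2}$ at $u=a$ and tends to 1 at infinity. Its logarithmic derivative is
\begin{equation}
\frac{d\ln h}{du}=\delta\left[\frac{u^2+4\delta u+3a^2}{P\epsilon}-\frac1{(u+a)(u+a+2\delta)}\right].
\label{logh}
\end{equation}

For $\delta>0$ and $u>a$ we have $0<P\le u^2(u+2\delta)$ and $u^2+4\delta u+3a^2>u\epsilon$. The first term in the bracket therefore exceeds $1/[u(u+2\delta)]$, which is at least the second term. Thus $h$ is strictly increasing, and the Lemma gives the stated distribution.

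For $\delta<0$, Eq.~(\ref{logh}) equals $15\delta/(4am_0)<0$ at $u=a$. Then $C$ decreases just above $m_0^2$, which no positive distribution allows.

Finally, for $a=0$ we have $h=(1-\delta^2/x)^{3/2}$. Equation (\ref{cum}) gives $C=(2/\pi)(\phi-\sin\phi\cos\phi)$ with $\cos\phi=\delta/M$, and its derivative is Eq.~(\ref{quarter}). $\square$

\medskip
Equal integral spectra have equal derivatives. The degeneracy therefore survives the Fermi function, molecular final states, energy loss and any resolution, and it applies to differential measurements too. The shape of the spectrum alone places no upper limit on the lightest neutrino mass. Even a measured mass $a>0$ could be a true mass $a\,w^{-2/3}$ carrying weight $w$.

A limit requires outside information on $\delta$ or on $w$. KATRIN's $Q$-value is $18575.0\pm0.3$ eV~\cite{Ak2025}, while the Penning trap value quoted in Ref.~\cite{Ak2021} is $18575.72\pm0.07$ eV. Equation (\ref{quarter}) with $\delta=0.7$ eV would reconcile them and fit KATRIN's counts exactly as well as zero mass, although all its masses exceed the $0.45$ eV limit. We do not propose it as a model. It has no dominant state, so oscillation data rule it out. The realistic case has $w$ close to one, and is treated next.

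\section{Hiding a mass approximately}

Fix $m>a\ge0$ and a number $c$ with $\sqrt{a/m}<c<1$. Define
\begin{equation}
w=c^3,\quad \ell^2=\frac{m^2-a^2/c^2}{1-c^2},\quad \delta_*=(1-c^2)\,\ell ,
\end{equation}
so that $\ell>m$, and let
\begin{equation}
r(\epsilon)=n_a(\epsilon-\delta_*)-w\,n_m(\epsilon),\quad
\sigma_*=\tfrac12\max_{\epsilon\le\ell}r(\epsilon).
\end{equation}
As $c$ varies, $\delta_*$ covers $(0,m-a)$, so either $w$ or $\delta_*$ may be taken as the input. The limit $c^2\to a/m$ gives $\sigma_*\to0$ and reproduces Eq.~(\ref{threehalves}).

\medskip\noindent\textbf{Theorem 2.} \emph{Let $W\ge\ell$, and let all masses in $\mu$ be at least $m$. Suppose that either}

\emph{(i) the endpoint shift satisfies $\delta\le\delta_*$, or}

\emph{(ii) the weight at mass $m$ is at least $w$.}

\noindent\emph{Then $\sigma\ge\sigma_*$. Equality is attained with $\delta=\delta_*$, weight $w$ at $m$, and weight $1-w$ in a continuum on $M\ge\ell$.}

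\medskip\noindent\emph{Proof of attainment.} The definitions give the identity
\begin{equation}
(\epsilon-\delta_*)^2-a^2=c^2(\epsilon^2-m^2)+(1-c^2)(\epsilon-\ell)^2 .
\label{tangent}
\end{equation}
Setting $\epsilon=m_0=a+\delta_*$ shows that $m_0<m$. It follows that $r\ge0$ everywhere, with a double zero at $\ell$.

Let $S=r$ for $\epsilon\ge\ell$ and $S=0$ otherwise. With $x_0=\ell^2$, the function in Eq.~(\ref{hdef}) is
\[
h_S=(H-w)\sqrt{\frac{x-\ell^2}{x-m^2}},\qquad
H=h\sqrt{\frac{x-m^2}{x-m_0^2}},
\]
where $h$ is the increasing function (\ref{h}) at $\delta=\delta_*$. Both square roots increase, since $m_0<m<\ell$. Also $H\ge w$ at $x=\ell^2$, because $r$ has a minimum there. So $h_S$ rises monotonically from 0 to $1-w$.

By the Lemma, $S$ is the spectrum of a positive continuum of weight $1-w$. For $N=w\,n_m+S$, the difference $n_a(\epsilon-\delta_*)-N$ equals $r$ on $[m_0,\ell]$ and vanishes elsewhere. Choosing $B=-\sigma_*$ gives $\sigma=\sigma_*$.

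\medskip\noindent\emph{Proof of the bound.} Primes now denote derivatives in $\epsilon$. The function $r$ is nondecreasing up to $m$, and $r'(m)>0$. Its maximum on $\epsilon\le\ell$ is therefore at some $\epsilon_1\in(m,\ell)$. For $0\le\lambda\le1$ define
\[
L[g]=g(\epsilon_1)-\lambda g(\ell),\qquad \Phi(\delta)=L[n_a(\epsilon-\delta)] .
\]
Combine the values of $F-N$ at $\epsilon_1$, at $\ell$, and above both endpoints, with coefficients $1$, $-\lambda$ and $\lambda-1$. The background cancels, leaving
\begin{equation}
2\sigma\ge\Phi(\delta)-L[N].
\label{three}
\end{equation}
Since $r(\ell)=0$, we also have, for every $\lambda$,
\begin{equation}
\Phi(\delta_*)-wL[n_m]=2\sigma_* .
\label{star}
\end{equation}
Two values of $\lambda$ will be used:
\[
\lambda_1=\frac{n_m(\epsilon_1)}{n_m(\ell)},\qquad
\lambda_2=\frac{n_m'(\epsilon_1)}{n_m'(\ell)}=\frac{n_a'(\epsilon_1-\delta_*)}{n_a'(\ell-\delta_*)} .
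\]
The last equality holds because $r'$ vanishes at both points. The ratio $n_m'/n_m=3\epsilon/(\epsilon^2-m^2)$ decreases and $n_m'$ increases, so $\lambda_1\le\lambda_2<1$.

Next, $(\epsilon_1^2-M^2)/(\ell^2-M^2)$ decreases with $M$ for $M<\epsilon_1$, and heavier states have $n_M(\epsilon_1)=0$. Hence $L[n_M]\le0$ whenever $M\ge m$ and $\lambda\ge\lambda_1$.

Finally, $n_a'(u)=3u\sqrt{u^2-a^2}$ is log-concave for $u>a$. The ratio $n_a'(\epsilon_1-\delta)/n_a'(\ell-\delta)$ is thus nonincreasing in $\delta$ wherever it is defined, and it equals $\lambda_2$ at $\delta_*$. Since
\[
\Phi'(\delta)=\lambda\, n_a'(\ell-\delta)-n_a'(\epsilon_1-\delta),
\]
$\Phi$ is nonincreasing on $\delta\le\delta_*$ for any $\lambda\le\lambda_2$. For $\lambda=\lambda_2$ it is also nondecreasing on $\delta\ge\delta_*$.

In case (i) take $\lambda=\lambda_1$. Then $\Phi(\delta)\ge\Phi(\delta_*)$ and $L[N]\le0=wL[n_m]$. In case (ii) take $\lambda=\lambda_2$. Then $\Phi(\delta)\ge\Phi(\delta_*)$ for every $\delta$, and $L[N]\le wL[n_m]$. In both cases Eqs.~(\ref{three}) and (\ref{star}) give $\sigma\ge\sigma_*$. $\square$

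\medskip
From here on we take $a=0$ and write $\eta=1-w$. Then $\ell=m/\sqrt{1-c^2}$ and $\delta_*=m\sqrt{1-c^2}$.

To bound $\sigma_*$ from above, put $p=\epsilon-\delta_*$ and $q=c\,(\epsilon^2-m^2)_+^{1/2}$. For $\delta_*\le\epsilon\le\ell$, Eq.~(\ref{tangent}) gives
\[
r=p^3-q^3\le\tfrac32p(p^2-q^2)\le\tfrac32(1-c^2)\,p\,(c^2\ell-p)^2 .
\]
The right side peaks at $p=c^2\ell/3$. Using also $1-c^2\ge2\eta/3$, we obtain
\begin{equation}
\sigma_*\le\frac{w^2m^4}{9\,\delta_*}\le\frac{(1-\eta)^2\,m^3}{\sqrt{54\eta}} .
\label{upper}
\end{equation}

The matching lower bound holds even with lighter or tachyonic states, and it extends to finite resolution. A set point with finite resolution measures an average $\langle N(X)\rangle$, where $X$ is its nominal $\epsilon$ less a random energy loss.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\mu$ have weight at least $w=1-\eta$ at mass $m$, with all other states arbitrary. Let two set points sample bounded values $X$ and $Y$ with $m\le X\le z\le Y$ for some constant $z$, and put $\lambda=\langle X^2\rangle/\langle Y^2\rangle$. Suppose that a massless fit, with any $\delta$ and $B$, departs by at most $\sigma$ at these two points and above the endpoints. Then}
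\begin{equation}
2\sigma\ge\tfrac32wm^2\langle X-\lambda Y\rangle-\eta\langle\lambda Y^3-X^3\rangle-\tfrac12wm^4\langle X^{-1}\rangle .
\label{res}
\end{equation}
\emph{For perfect resolution, $0<\eta\le1/6$ and $W\ge3m/\sqrt{6\eta}$,}
\begin{equation}
\sigma\ge(1-6\eta)\,\frac{m^3}{\sqrt{54\eta}} .
\label{lower}
\end{equation}

\noindent\emph{Proof.} Let $L[g]=\langle g(X)\rangle-\lambda\langle g(Y)\rangle$. Equation (\ref{three}) holds as before. If $g/\epsilon^2$ is nondecreasing, then
\[
\langle g(X)\rangle\le\frac{g(z)}{z^2}\langle X^2\rangle=\lambda\frac{g(z)}{z^2}\langle Y^2\rangle\le\lambda\langle g(Y)\rangle ,
\]
so $L[g]\le0$. The sign is reversed if $g/\epsilon^2$ is nonincreasing.

Every $n_M$, tachyonic or not, is convex in $x$ and zero at $x=0$. Hence $L[n_M]\le0$, and $L[N]\le wL[n_m]$. Also $\Phi'(\delta)=-3L[(\epsilon-\delta)_+^2]$, and $(\epsilon-\delta)_+^2/\epsilon^2$ is nondecreasing for $\delta>0$ and nonincreasing for $\delta<0$. So $\Phi$ is smallest at $\delta=0$, and
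\[
2\sigma\ge L[\epsilon^3-w\,n_m].
\]
For $0\le y\le1$ we have $1-\frac32y\le(1-y)^{3/2}\le(1-y)(1-\frac12y)$. Thus, for $\epsilon\ge m$,
\[
0\le n_m-\epsilon^3+\tfrac32m^2\epsilon\le m^4/(2\epsilon),
\]
which gives Eq.~(\ref{res}). With $X=m/\sqrt{6\eta}$ and $Y=3X$, its right side is $m^2X(w-\frac13-3w\eta)\ge m^2X(\frac23-4\eta)$. This is Eq.~(\ref{lower}). $\square$

\medskip
Equations (\ref{upper}) and (\ref{lower}) agree as $\eta\to0$, and in that limit $\eta\simeq3\delta_*^2/(2m^2)$. The largest mass that can be hidden is therefore
\begin{equation}
\boxed{\,m\simeq(54\,\eta\,\sigma^2)^{1/6}\quad\text{or}\quad m\simeq(9\,\delta\,\sigma)^{1/4}.\,}
\label{law}
\end{equation}
The first form applies when the admixture is limited to $\eta\ll1$. The second applies to nontachyonic states with arbitrary mixing, when the endpoint shift is limited to $\delta\ll m$.

A continuum is not essential, since finitely many states come arbitrarily close. Let $\nu$ be the continuum, of weight $\eta$, in the variable $s=M^2$. Cut $[0,W^2]$ from the left into intervals whose weight $p_k$ and length $d_k$ satisfy $p_kd_k=\tau\equiv\eta W^2/J^2$, the last possibly falling short. At most $J$ intervals are needed, because $\sum\sqrt{p_kd_k}\le\sqrt\eta\,W$.

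Replace each interval by one state of the same weight, placed at its mean $\bar s_k$. One further state carries all the weight above $W^2$. We have
\[
(x-s)_+^{3/2}=\tfrac34\int_{t<x}(x-t)^{-1/2}(t-s)_+\,dt .
\]
The quantity $\int_k(t-s)_+d\nu-p_k(t-\bar s_k)_+$ vanishes for $t$ outside interval $k$, and lies in $[0,p_kd_k/4]$ inside it. The spectrum in the window therefore changes by at most $3\tau\epsilon/8\le3\eta W^3/(8J^2)$.

\section{Weighing the elephant}

Reference~\cite{Eh2021} likened a 37-parameter fit to hiding an elephant. We can now say how large the elephant may be, first for the $3+3$ model and then for the optimal one.

For the $3+3$ model, give $\mu$ total weight one and allow the massless fit any amplitude $A\ge0$. With $\epsilon$ in eV, define
\[
D[g]=\tfrac{40}{91}\,g(7)-\tfrac5{21}\,g(14)+\tfrac{49}{780}\,g(20).
\]
This is 1960 times the second divided difference of $g/\epsilon^2$ at the three points. For a massless spectrum,
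\[
\frac{d^2}{d\epsilon^2}\frac{(\epsilon-\delta)_+^3}{\epsilon^2}=\frac{6\delta^2(\epsilon-\delta)_+}{\epsilon^4}\ge0,
\]
so $D\ge0$ for every amplitude and endpoint.

The 4.0 eV state gives $D=83.33-574.99+472.71=-18.95$, and the 21.4 eV state does not contribute. For the tachyon, with $t=447$ eV,
\[
n_M/\epsilon^2=\tfrac32\int_0^1\sqrt{t^2+y\epsilon^2}\,dy .
\]
This has second derivative at most $3/(4t)$, so $D\le735/t<1.65$. A fourth set point above the endpoints, with coefficient $-37/140$, cancels the background. The absolute values of the four coefficients sum to less than $1.005$. For any weight of at least $0.92$ on $m_1$, it follows that
\begin{equation}
\sigma\ge\frac{0.92\times18.94-0.08\times1.65}{1.005}>17\ {\rm eV}^3 .
\label{model}
\end{equation}
This holds in each detector ring separately. No choice of the 36 ring amplitudes, backgrounds and endpoints can remove the departure from the massless phase space spectrum.

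For the optimal distribution we can include the full response and counting statistics. Treat the slowly varying electron factor as constant, and write the rate as
\[
R=b+\int N(\epsilon-\xi)\,dK(\xi).
\]
Here $b$ is the background rate, and $K$ is a positive measure describing the source strength, final states, energy loss and transmission. Let $\kappa$ be the largest weight that $K$ gives to an interval of length $\ell$.

The distribution of Theorem 2 lowers the massless rate by an amount between 0 and $2\kappa\sigma_*$. If its background is raised by $\kappa\sigma_*$, the two rates $R_0$ and $R_1$ differ by at most $\kappa\sigma_*$ at every set point, and both are at least $b$. Taylor's theorem gives
\[
2\Big[R_0\ln\frac{R_0}{R_1}-R_0+R_1\Big]\le\frac{(R_0-R_1)^2}{\min(R_0,R_1)} .
\]
Sum this over set points, weighted by their measuring times. For fluctuation-free massless data~\cite{Co2011} with total live time $T$, the Poisson likelihood ratio then obeys
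\begin{equation}
\Delta\chi^2\le\frac{T\kappa^2\sigma_*^2}{b}\le\frac{T\kappa^2}{b}\,\frac{(1-\eta)^4m^6}{54\,\eta}.
\label{chi}
\end{equation}
This is true for every distribution of measuring time, and systematic uncertainties can only lower $\Delta\chi^2$. At fixed $\eta$, the mass sensitivity can therefore improve no faster than $T^{-1/6}$, compared with the usual $T^{-1/4}$.

Numerical values require an estimate of $\kappa$. In its second campaign KATRIN had a signal-to-background ratio of 20 at $\epsilon=20$ eV, with a background of $0.22$ s$^{-1}$~\cite{Ak2022}. The dominant peak of $K$ comes from unscattered electrons and the electronic ground state, with a mean loss of about 3 eV. This gives $\kappa\approx4.4/17^3=0.9\times10^{-3}$ s$^{-1}$eV$^{-3}$. We adopt $\kappa=10^{-3}$ in these units, together with $b=0.12$ s$^{-1}$, the lowest background of the five published campaigns~\cite{Ak2025}.

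Requiring $\Delta\chi^2\le2.71$ then allows $\sigma_*=0.147$ eV$^3$ for the published live time of 4153 h, and $0.061$ eV$^3$ for 1000 live days. The $3+3$ departure in Eq.~(\ref{model}) is more than a hundred times larger than either. Table~\ref{tab} lists the masses that can be hidden. They depend on the estimated $\kappa$ only as $\kappa^{-1/3}$.

\begin{table}[h]
\caption{\label{tab}Active masses, in eV, that lie within the median 90\% CL sensitivity according to Eq.~(\ref{chi}), for the stated $\kappa$ and $b$. Values are rounded down. In every case $\ell<6$ eV and $\delta_*<0.2$ eV. KATRIN's single mass limit is $0.45$ eV and its goal is $0.3$ eV.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Admixture $\eta$ & 0.01 & 0.02 & 0.05 & 0.10\\
\hline
$T=4153$ h & 0.47 & 0.54 & 0.64 & 0.74\\
$T=1000$ d & 0.35 & 0.40 & 0.48 & 0.55
\end{tabular}
\end{ruledtabular}
\end{table}

These entries are floors on the sensitivity. An actual limit for an arbitrary number of states would need a fit to the data, or an application of Eq.~(\ref{res}) to measured rates. Oscillation experiments disfavor the larger admixtures in the table, and such masses would require a nonstandard cosmology. However, $\eta$ enters only through its sixth root, so even a $1\%$ admixture matters at KATRIN's final sensitivity. The parameter that does the hiding is the free endpoint, and a limit meant to hold for any number of neutrinos should be quoted together with the bound assumed on $\eta$ or on $\delta$.

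\end{document}
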